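# A short proof of strong space-time convexity for the heat equation on convex rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chau and Weinkove proved that the solution of the heat equation on a convex ring with zero initial data has locally strongly convex space-time level sets. We give a short, elementary proof. The key fact is local: if a level set has zero curvature in a direction $E$ at one point, then $\partial_Eu$ vanishes to infinite order there. The proof uses only textbook properties of the heat equation, and includes a proof of Borell's convexity theorem.

## 1. Introduction

Let $\Omega_1\subset\subset\Omega_0\subset\mathbb R^n$, $n\ge1$, be nonempty bounded open convex sets with smooth boundaries. They need not be strictly convex. Put
$$K=\overline{\Omega_1},\qquad \Omega=\Omega_0\setminus K,\qquad Q=\Omega\times(0,\infty),\qquad M=\overline{\Omega_0}\times[0,\infty).$$
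Let $u:M\to[0,1]$ be the solution of
$$u_t=\Delta u\ \text{ in }Q,\qquad u=1\ \text{ on }K\times[0,\infty),\qquad u=0\ \text{ on }(\Omega\times\{0\})\cup(\partial\Omega_0\times[0,\infty)).\tag{1}$$

**Theorem 1** (Chau–Weinkove [4]). *For each $c\in(0,1)$, the level set $\{u=c\}$ is a locally strongly convex hypersurface of $\mathbb R^{n+1}$. More precisely, it lies in the boundary of the convex set $\{u\ge c\}$, and near each of its points it is the graph of a smooth function with uniformly positive Hessian.*

**Notation.** Points of space-time are $X=(x,t)$, and $e_1,\dots,e_{n+1}$ is the standard basis. The operators $D$ and $\Delta$ act in $x$, and $\nabla=(D,\partial_t)$. We write $f_\xi=\xi\cdot\nabla f$, and $H=\nabla^2u$ for the space-time Hessian. A vector $\xi$ is *tangent* at $X$ if $\xi\cdot\nabla u(X)=0$. Solutions of the heat equation are called *caloric*.

### Previous results

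Borell [2] proved with Brownian motion that the sets $\{u\ge c\}$ are convex. Ishige and Salani [9] gave a PDE proof, covering more general equations, and obtained convexity in the variables $(x,\sqrt t)$. I know of two approaches to positivity of the curvature.

* Chau and Weinkove [4] prove Theorem 1 by developing a parabolic version of the two-point maximum principle of Rosay and Rudin [13]. They use a blow-up analysis at $t=0$ and auxiliary caloric functions on moving domains. To construct the latter they use heat kernel asymptotics and F.-H. Lin's unique continuation theorem.
* Chen, Ma and Salani [5] prove, by a long computation, a constant rank theorem for the second fundamental form of the space-time level sets. As stated in the arXiv version, it gives full rank after some finite time $T_0\ge0$.

### What is new

We replace both approaches by the following local statement. Its proof consists of one second-derivative test and one comparison of orders of vanishing.

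**Theorem 2.** *Let $u$ be any caloric function near $X_0\in\mathbb R^{n+1}$ with $u_t>0$ and $Du\ne0$. Suppose that, at all points near $X_0$,*
$$H(\xi,\xi)\le0\quad\text{for every tangent vector }\xi.\tag{2}$$
*If a constant vector $E$ is tangent at $X_0$ and $H(E,E)=0$ at $X_0$, then $u_E$ vanishes to infinite order at $X_0$.*

Section 2 verifies the hypotheses for the solution of (1), Section 3 proves Theorem 2, and Section 4 deduces Theorem 1. Section 5 is not needed for Theorem 1. It shows that the same argument answers a question from [4].

Section 2 follows known lines. The scaling inequality goes back to Borell [2], and its proof by comparison to [9]. The midpoint argument is a form of the classical method of Gabriel [8], Lewis [10] and Caffarelli–Spruck [3]; see also [6, 9]. A small shift in time lets us avoid any analysis of the corner $\partial K\times\{0\}$. Section 3 uses the classical device of studying a solution through its leading Taylor polynomial (see Bers [1]).

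### Standard facts used

We use only the following; see [7, §2.3] and [11].

* The weak and strong maximum principles and Hopf's boundary lemma for the heat equation. The usual proof of the weak principle needs only upper semicontinuity up to the boundary.
* A caloric function is smooth, and is real analytic in $x$ for each fixed $t$.
* The solution of (1) is smooth on $\overline\Omega\times(0,\infty)$, is continuous on $M$ away from $\partial K\times\{0\}$, and satisfies $0<u<1$ in $Q$.

Since $u=1$ on $\partial K\times\{0\}$, the function $u$ is upper semicontinuous on all of $M$.

## 2. Convexity

**Lemma 3.** *For $p\in K$, $0<\lambda\le1$ and $\delta>0$,*
$$u(y,t)\le u\big(p+\lambda(y-p),\ \lambda^2t+\delta\big)\qquad\text{for all }(y,t)\in M.\tag{3}$$
*Moreover, $u_t>0$ and $Du\neq0$ in $Q$.*

*Proof.* The right side $w$ of (3) is continuous on $M$, so $u-w$ is upper semicontinuous. It is caloric on the cylinder
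$$\{y\in\Omega:\ p+\lambda(y-p)\notin K\}\times(0,\infty).$$
At every other point of $M$, either $u=0$ or $w=1$. The maximum principle gives (3).

Taking $\lambda=1$ gives $u_t\ge0$. If $u_t$ vanished at $(x,t)\in Q$, the strong maximum principle would give $u_t(x,\cdot)=0$ on $(0,t]$. Then $u(x,t)=0$, which is false. So $u_t>0$.

Finally, let $\delta\to0$ in (3) and differentiate at $\lambda=1$. This gives $(y-p)\cdot Du+2tu_t\le0$ in $Q$, so $Du\ne0$. ∎

**Proposition 4** (Borell). *For all $X,Y\in M$,*
$$u\big(\tfrac{X+Y}2\big)\ge\min\{u(X),u(Y)\}.$$

*Proof.* Fix $\varepsilon>0$. For $X=(x,s)$ and $Y=(y,t)$ in $M$, put
$$Z=\tfrac{X+Y}2+(0,\varepsilon),\qquad F(X,Y)=2\min\{u(X),u(Y)\}-2u(Z)-\varepsilon(s+t).$$
It suffices to show $F\le0$, since we may then let $\varepsilon\to0$ and use the upper semicontinuity of $u$.

Thanks to the time shift, $u(Z)$ is continuous in $(X,Y)$, so $F$ is upper semicontinuous. Also $F\to-\infty$ as $s+t\to\infty$. Hence $F$ attains its maximum at some $(X,Y)$. Suppose this maximum is positive.

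If $x\in K$, then (3) with $p=x$, $\lambda=\frac12$ and $\delta=\frac s2+\frac t4+\varepsilon$ gives $u(Y)\le u(Z)$, contradicting $F>0$. So $x\notin K$, and likewise $y\notin K$. Since $F>0$ also forces $u(X),u(Y)>0$ and $u(Z)<1$, all three points $X,Y,Z$ lie in $Q$.

If $u(X)<u(Y)$, varying $y$ gives $Du(Z)=0$, contrary to Lemma 3. By symmetry, $u(X)=u(Y)$.

Thus $(X,Y)$ maximizes $F$ on the smooth hypersurface $\Sigma=\{u(X)=u(Y)\}$ of $Q\times Q$. By the Lagrange multiplier rule there are $\alpha,\beta$ with $\alpha+\beta=2$ such that
$$G=\alpha u(X)+\beta u(Y)-2u(Z)-\varepsilon(s+t)$$
is critical at $(X,Y)$. That is,
$$\alpha Du(X)=\beta Du(Y)=Du(Z),\qquad \alpha u_t(X)=\beta u_t(Y)=u_t(Z)+\varepsilon.$$
Since $G=F$ on $\Sigma$, the Hessian of $G$ is nonpositive on the tangent space of $\Sigma$ at this point. That space contains the vectors $(\alpha e_i,\beta e_i)$, $1\le i\le n$, which move $Z$ with velocity $e_i$. Summing over them and using $\alpha^2+\beta^2\ge2$, we get
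$$0\ge\alpha^3\Delta u(X)+\beta^3\Delta u(Y)-2\Delta u(Z)=(\alpha^2+\beta^2)\big(u_t(Z)+\varepsilon\big)-2u_t(Z)\ge2\varepsilon,$$
a contradiction. ∎

The sets $\{u\ge c\}$ are therefore closed and midpoint convex, hence convex. Condition (2) also holds throughout $Q$. Otherwise some tangent $\xi$ would give $u(X\pm\sigma\xi)>u(X)$ for small $\sigma>0$, contradicting Proposition 4.

## 3. Proof of Theorem 2

Translate so that $X_0=0$. Rotate the space variables so that $u_i(0)=0$ for $i<n$ and $u_n(0)\neq0$. Near $0$, the formula
$$\pi\xi=\xi-\frac{\xi\cdot\nabla u}{u_n}\,e_n$$
turns any smooth vector field $\xi$ into a smooth tangent field.

Put $v=u_E$, so that $\nabla v=HE$. The functions $v$ and $v_E=H(E,E)$ are caloric, and both vanish at $0$.

### Step 1: $\nabla v(0)=0$

At the origin, $H$ is semidefinite on tangent vectors and $H(E,E)=0$. So $H(E,\xi)=0$ for every tangent $\xi$, which means that
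$$\nabla v(0)=a\nabla u(0)\quad\text{for some }a\in\mathbb R.$$
The caloric function $g=v-au$ has $\nabla g(0)=0$. In particular, $\Delta g(0)=g_t(0)=0$.

We test (2) on the field $\pi(E-aX)$, where $X$ is the position vector. Since
$$(E-aX)\cdot\nabla u=v-aX\cdot\nabla u=O(|X|^2),$$
this field has the form $E+\eta$ with $\eta=-aX+O(|X|^2)$. Its tangency says that $\eta\cdot\nabla u=-v$. Using $HE=\nabla g+a\nabla u$, we obtain
$$q:=H(E+\eta,E+\eta)=(v_E-2av)+2\eta\cdot\nabla g+H(\eta,\eta).\tag{4}$$
The term in parentheses is caloric. The other two terms add up to
$$-2a\,\nabla^2g(0)(X,X)+a^2\,\nabla^2u(0)(X,X)+O(|X|^3).$$
By (2), $q\le0=q(0)$ near the origin. Therefore
$$0\ge(\Delta-\partial_t)q(0)=-4a\,\Delta g(0)+2a^2\Delta u(0)=2a^2u_t(0).$$
Since $u_t(0)>0$, we conclude that $a=0$.

### Step 2: $v$ vanishes to infinite order

Give the monomial $x^\mu t^j$ the *weight* $|\mu|+2j$, and put $\rho=|x|+|t|^{1/2}$. If a smooth function $f$ has a nonzero Taylor series at $0$, its *leading part* $P$ is the sum of the terms of lowest weight, say $k$. Taylor's theorem gives
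$$f=P+O(\rho^{k+1}),\qquad Df=DP+O(\rho^k),\qquad f_t=P_t+O(\rho^{k-1}).$$
If $f$ is caloric then so is $P$, because $\Delta-\partial_t$ lowers weights by exactly two. By scaling, a polynomial of pure weight $m$ that is $o(\rho^m)$ is zero.

Suppose, for a contradiction, that $v$ has a leading part $P\neq0$, of weight $k$. By Step 1, $k\ge2$. For the tangent field $W=\pi E=E-(v/u_n)e_n$, condition (2) reads
$$0\ge H(W,W)=v_E-\frac{2vv_n}{u_n}+\frac{v^2u_{nn}}{u_n^2}=v_E+O(\rho^{2k-1}).\tag{5}$$

We claim that $v_E=O(\rho^{2k-1})$. If not, $v_E$ has a leading part $S\ne0$ of weight less than $2k-1$. By (5) and scaling, $S\le0$ on $\mathbb R^{n+1}$. But $S$ is caloric and $S(0)=v_E(0)=0$. By the strong maximum principle, $S=0$ for $t\le0$. As $S$ is a polynomial, $S\equiv0$. This contradiction proves the claim.

Hence $H(W,W)=O(\rho^{2k-1})$. By (2), the Cauchy–Schwarz inequality applies to $-H$ on tangent vectors. For each constant vector $\xi$ it gives
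$$H(W,\pi\xi)^2\le H(W,W)\,H(\pi\xi,\pi\xi)=O(\rho^{2k-1}).$$
Since $W=E+O(\rho^k)$, we also have $H(W,\pi\xi)=\pi\xi\cdot\nabla v+O(\rho^k)$. Together these yield
$$v_\xi=\frac{u_\xi}{u_n}\,v_n+O(\rho^{k-1/2}).\tag{6}$$
Recall that $v_n=O(\rho^{k-1})$, and make two choices of $\xi$.

* For $\xi=e_i$ with $i<n$, we have $u_i=O(\rho)$, so (6) gives $v_i=O(\rho^{k-1/2})$. Since $P_i$ has weight $k-1$, it is zero.
* For $\xi=e_{n+1}$, (6) gives $v_t=O(\rho^{k-1})$. Since $P_t$ has weight $k-2$, it is zero.

So $P$ is a nonzero multiple of $x_n^k$, with $k\ge2$. Such a polynomial is not caloric. This contradiction proves Theorem 2. ∎

## 4. Proof of Theorem 1

Let $X_0=(x_0,t_0)$ satisfy $u(X_0)=c\in(0,1)$, so that $X_0\in Q$. We claim that $H(E,E)<0$ at $X_0$ for every nonzero tangent vector $E=(b,\tau)$. Note that $b\ne0$, because $u_t>0$.

Suppose the claim fails for $E$. By Section 2 and Theorem 2, the function
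$$v=b\cdot Du+\tau u_t$$
vanishes to infinite order at $X_0$. Let $\omega$ be the component of $\Omega$ containing $x_0$. Analyticity in $x$ gives $v(\cdot,t_0)=0$ on $\omega$, and hence on $\overline\omega$.

Choose $x^*\in\partial\omega$ maximizing $b\cdot x$ over $\overline\omega$. Then $b$ is normal to $\partial\Omega$ at $x^*$. At $(x^*,t_0)$ the boundary condition gives $u_t=0$, and Hopf's lemma shows that $Du$ is a nonzero normal vector. So $v(x^*,t_0)\ne0$. This contradiction proves the claim.

Since $u_t>0$, the level set near $X_0$ is a smooth graph $t=f(x)$. Differentiating $u(x,f(x))=c$ twice gives
$$D^2f(b,b)=-\frac{H(E,E)}{u_t}>0\qquad\text{for } b\neq0,\quad E=(b,\ b\cdot Df).$$
By continuity, $D^2f$ is uniformly positive near $x_0$. The graph lies in the boundary of $\{u\ge c\}$, which is convex by Section 2. This completes the proof of Theorem 1. ∎

## 5. A by-product: strong parabolic convexity

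Chau and Weinkove ask in [4, §6, item (2)] whether the superlevel sets are *strictly parabolically convex*, that is, strictly convex in the variables $(x,\sqrt t)$. The same argument gives a positive answer, with positive curvature.

**Theorem 5.** *Let $U(x,r)=u(x,r^2/2)$ for $r\ge0$. For $c\in(0,1)$, the set $\{U\ge c\}$ is convex and the hypersurface $\{U=c\}$ is locally strongly convex.*

*Proof.* We have $LU=0$, where $L=\Delta-r^{-1}\partial_r$. Now let $\nabla$, $H$ and $\pi$ refer to $U$ and the variables $(x,r)$.

*Convexity.* Repeat the proof of Proposition 4 for $U$, with $X=(x,s)$ and $Y=(y,r)$. The last coordinate of $Z$ is $m=\frac{s+r}2+\varepsilon$. Since $m>r/2$, inequality (3) again excludes $x\in K$, and by symmetry $y\in K$. The final inequality becomes
$$0\ge\Big(\frac{\alpha^2}s+\frac{\beta^2}r\Big)\big(U_r(Z)+\varepsilon\big)-\frac2m\,U_r(Z).$$
This is impossible, because $\alpha^2/s+\beta^2/r\ge4/(s+r)>2/m$.

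*Positive curvature.* Suppose that $E=(b,\gamma r_0)$ is tangent at $X_0=(x_0,r_0)$ and that $H(E,E)=0$ there. Extend $E$ to the field $V=E+\gamma(X-X_0)$. For small $\sigma$, the map $X\mapsto X+\sigma V(X)$ is a dilation followed by a spatial translation, so it preserves the equation $LU=0$. Differentiating once and twice in $\sigma$ shows that
$$v=V\cdot\nabla U\quad\text{and}\quad w=H(V,V)$$
are solutions. Both vanish at $X_0$, and $HV=\nabla v-\gamma\nabla U$.

As in Step 1, $\nabla v(X_0)=a\nabla U(X_0)$ for some $a$. Put $g=v-aU$ and $V+\eta=\pi\big(V-a(X-X_0)\big)$. Identity (4) becomes
$$q=H(V+\eta,V+\eta)=\big(w+2(\gamma-a)v\big)+2\eta\cdot\nabla g+H(\eta,\eta).$$
Thus $0\ge Lq(X_0)=2a^2U_r(X_0)/r_0$, and $a=0$.

Now run Step 2 at $X_0$, giving $r-r_0$ weight two. Leading parts of solutions satisfy the heat equation $P_r=r_0\Delta P$. If $v$ has a leading part of weight $k$, then $k\ge2$, and $W=\pi V$ satisfies
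$$H(W,W)=w+2\gamma v+O(\rho^{2k-1}),\qquad H(W,\pi\xi)=\pi\xi\cdot\nabla v+O(\rho^k).$$
So Step 2 applies with the solution $w+2\gamma v$ in place of $v_E$, and $v$ vanishes to infinite order at $X_0$.

As in Section 4, $v(\cdot,r_0)=0$ on $\overline\omega$. By Hopf's lemma, $(b+\gamma(x-x_0))\cdot\nu=0$ on $\partial\omega$, where $\nu$ is the outer unit normal. The divergence theorem gives $\gamma=0$. Then $b\cdot\nu=0$ on $\partial\omega$, which forces $b=0$. Hence $E=0$, and $H$ is negative definite on tangent vectors. ∎
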